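\documentclass[11pt,letterpaper]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title{A strip of finite groups without amenable quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short and explicit proof of a theorem of Coulon and Osin: some non-trivial finitely generated group with no non-trivial amenable quotient acts uniformly properly on a hyperbolic graph of bounded valence. The group is glued from copies of two finite groups, and no small cancellation theory is needed.
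\end{abstract}

\section{Introduction}

An isometric action of a group $G$ on a metric space $X$ is called \emph{uniformly proper} if, for each $r\geq 0$, the cardinality of the set
\[
	\{g\in G \mid d(x,gx)\leq r\}
\]
is bounded independently of $x\in X$. Coulon and Osin proposed the groups with such an action on a hyperbolic space as a generalization of hyperbolic groups, and showed that they can fail to be residually finite in a strong sense. The purpose of this note is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{CO}}]\label{main}
There is a non-trivial finitely generated group $G$ which acts uniformly properly on a hyperbolic graph of bounded valence and has no non-trivial amenable quotient. In particular, $G$ is not residually finite.
\end{thm}

The proof in \cite{CO} starts from a hyperbolic group with property (T) and a finitely presented infinite simple group. It applies Olshanskii's common quotient theorem \cite{Ols}, then the Rips construction of Belegradek and Osin \cite{BO}, and finally geometric small cancellation theory. A second route has opened recently. OpenAI \cite{OAI} constructed a hyperbolic group which is not residually finite. Building on this and on a reduction due to Kapovich and Wise \cite{KW}, Sandhu and Thom \cite{ST} obtained a non-trivial hyperbolic group with no non-trivial sofic quotient. That is much stronger than Theorem~\ref{main}, but it passes through the solution of the residual finiteness problem for hyperbolic groups.

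\medskip
We use none of these results. Apart from elementary facts, our only external tool is the textbook link condition for complexes of groups. The group is
\begin{equation}\label{eq: G}
	G=\left\langle G_0,G_1,G_2,\dots \;\middle|\; c_i=b_{i+1},\ d_i=a_{i+2}\ \ (i\geq 0)\right\rangle,
\end{equation}
where $G_0,G_1$ are copies of a finite simple group $W$, the other $G_i$ are copies of a finite metabelian group $V$, and $a_i,b_i,c_i,d_i$ are four explicit elements of $G_i$.

Here is the idea. The presentation describes a negatively curved complex of groups over a half-infinite strip of triangles, which provides the action. The group $V$ is generated by $a,b$, and also by $c,d$. Reading the strip forwards, we find that all copies of $V$ lie in the subgroup carried by a single triangle. This subgroup has property (T), so it becomes finite in an amenable quotient. Reading the strip backwards, we then find that the image of the strip is periodic. Thus a relation of $V$ is imposed on $W$, and everything collapses.

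\medskip
Several of the ideas come from earlier work. Hyperbolic triangles of finite groups with property (T) were constructed by Lubotzky, Manning and Wilton \cite{LMW} and by Caprace, Conder, Kaluba and Witzel \cite{CCKW}. We prolong a triangle of this kind to a strip, which takes over the role of the Rips constructions with Kazhdan kernel \cite{OW,BO}. The closest construction we know is that of Kropholler and Vankov \cite{KV}. They modify the vertices of an infinite cyclic cover of a square complex, and obtain uniformly proper actions on hyperbolic spaces of groups which are not virtually torsion-free. The principle that finite quotients force periodicity appears in their introduction, where it is credited to earlier work of Vankov. Finally, the group $V$ is modeled on the graphs of Wenger \cite{Wen}; see Remark~\ref{rem: wenger}.

\section{A short review of curvature and property (T)}

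\paragraph{Complexes of groups.}
Let $Y$ be a simply connected, locally finite simplicial complex which is a union of triangles. Attach a finite group $G_v$ to each vertex $v$. To each edge $e$ attach a group $G_e$, together with embeddings into the groups of its two endpoints. The triangles carry the trivial group. Let $G$ be the quotient of the free product of the $G_v$ obtained by identifying the two copies of each $G_e$.

The \emph{local link} at $v$ is the graph $L_v$ with vertex set $\bigsqcup_{e\ni v}G_v/G_e$ which has one edge from $hG_e$ to $hG_{e'}$ for each $h\in G_v$ and each triangle whose sides at $v$ are $e$ and $e'$. The \emph{girth} of a graph is the length of its shortest embedded cycle, a double edge being a cycle of length $2$.

The following criterion goes back to Gersten and Stallings \cite{Sta} and to Haefliger. It is a special case of \cite[Theorem~II.12.28]{BH}, with the curvature hypothesis expressed through the link condition \cite[II.5.2 and II.5.6]{BH}.

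\begin{thm}\label{thm: link}
Suppose that every $L_v$ has girth at least $7$. Then every $G_v$ embeds in $G$, and $G$ acts on a triangle complex $X$ with strict fundamental domain $Y$, so that each vertex $v$ of $Y$ has stabilizer $G_v$ and link $L_v$. If each triangle is given the metric of the equilateral hyperbolic triangle with angles $2\pi/7$, then $X$ is $\operatorname{CAT}(-1)$.
\end{thm}

\paragraph{Angles between subgroups.}
Given a unitary representation of a finite group $S$, we write $P_S=\frac 1{|S|}\sum_{s\in S}s$ for the orthogonal projection onto the $S$-invariant vectors. Two finite subgroups $S$ and $T$ of a group are \emph{$\e$-orthogonal} if, in every unitary representation of $\langle S,T\rangle$ without non-zero invariant vectors,
\[
	|\langle \xi,\eta\rangle|\leq \e\|\xi\|\|\eta\|
\]
for all $S$-invariant $\xi$ and all $T$-invariant $\eta$. The next lemma is a case of the criterion of Dymara and Januszkiewicz \cite{DJ}, as sharpened by Ershov and Jaikin-Zapirain \cite{EJ}. We include a proof by the familiar method of squaring the Laplacian (compare \cite{Oza}).

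\begin{lem}\label{lem: T}
Let $K$ be a group generated by three finite subgroups $S_1,S_2,S_3$ which are pairwise $\e$-orthogonal for some $\e<1/2$. Then $K$ has property (T). In particular, its amenable quotients are finite.
\end{lem}

\begin{proof}
Fix a unitary representation of $K$ without non-zero invariant vectors, and put $P_i=P_{S_i}$ and $Q_i=1-P_i$. Let $i\neq j$. The operator $Q_i+Q_j$ vanishes on the $\langle S_i,S_j\rangle$-invariant vectors. For $\zeta$ in their orthogonal complement,
\[
	\|(P_i+P_j)\zeta\|^2\leq (1+\e)\left(\|P_i\zeta\|^2+\|P_j\zeta\|^2\right)=(1+\e)\langle (P_i+P_j)\zeta,\zeta\rangle.
\]
On this complement we thus have $\|P_i+P_j\|\leq 1+\e$, so $Q_i+Q_j\geq 1-\e$. Hence $(Q_i+Q_j)^2\geq (1-\e)(Q_i+Q_j)$ on the whole space. For $\Delta=Q_1+Q_2+Q_3$ this gives
\[
	\Delta^2+\Delta=\sum_{i<j}(Q_i+Q_j)^2\geq 2(1-\e)\Delta,
\]
that is, $\Delta^2\geq(1-2\e)\Delta$. Since $\Delta$ is positive with trivial kernel, we get $\Delta\geq 1-2\e>0$. So there are no almost invariant vectors, which proves (T). If $\bar K$ were an infinite amenable quotient, $\ell^2(\bar K)$ would have almost invariant vectors but no non-zero invariant one.
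\end{proof}

\section{Two auxiliary finite groups}

From now on $p=37$ and $\e=\sqrt{8/p}<1/2$.

\begin{defn}
A \emph{marked group} is a finite group $H$ together with four elements $a,b,c,d$ of order $p$. We denote by $A,B,C,D$ the cyclic subgroups they generate. The graph $L(H)$ has vertex set $H/A\sqcup H/B\sqcup H/C\sqcup H/D$; accordingly, each vertex has \emph{type} $A$, $B$, $C$ or $D$. For each $h\in H$ it has three edges, \emph{labeled} by $h$, which form the path $(hA,hB,hC,hD)$.
\end{defn}

\begin{lem}\label{lem: V}
There is a marked group $V$ with the following properties.
\begin{enumerate}
	\item\label{V: rel} The elements $c$ and $dcd^{-1}$ commute.
	\item\label{V: pairs} Each of the pairs $(A,B)$, $(C,B)$, $(C,D)$ generates $V$ and is $\e$-orthogonal.
	\item\label{V: girth} The girth of $L(V)$ is at least $7$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the dual of the $9$-dimensional space of polynomials of degree at most $8$ over $\F_p$. For $u\in\F_p$ define $\alpha_u,\gamma_u,\delta_u\in M$ by
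\[
	\alpha_u(f)=f(u),\qquad \gamma_u(f)=f(u)+f'(u),\qquad \delta_u(f)=f''(u).
\]
If $f\neq 0$, then $f$ and $f+f'$ are both non-zero, so each has at most eight roots, counted with multiplicity. Therefore:
\begin{itemize}
	\item[(i)] for any nine distinct values of $u$, the $\alpha_u$ form a basis of $M$, and so do the $\gamma_u$;
	\item[(ii)] for any three distinct values of $u$, the nine forms $\alpha_u,\gamma_u,\delta_u$ are a basis of $M$.
\end{itemize}
Shifting the variable by $1$ induces a linear automorphism $\tau$ of $M$ of order $p$, which sends $\alpha_u,\gamma_u,\delta_u$ to $\alpha_{u+1},\gamma_{u+1},\delta_{u+1}$. Let $V=M\rtimes\langle\tau\rangle$ be the group of affine maps $x\mapsto\tau^ux+m$ of $M$, where $u\in \F_p$ and $m\in M$. We mark it by
\[
	a(x)=x+\alpha_0,\quad b(x)=\tau x,\quad c(x)=x+\gamma_0,\quad d(x)=\tau(x-\delta_0)+\delta_0.
\]
Both $c$ and $dcd^{-1}$ are translations, whence (\ref{V: rel}).

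\medskip
Let $(S,T)$ be one of the pairs in (\ref{V: pairs}). The $p$ conjugates $tSt^{-1}$, $t\in T$, are the lines of $M$ spanned by the $\alpha_u$, or those spanned by the $\gamma_u$. By (i), any nine of them generate $M$. As $V=MT$, the pair generates $V$.

Now let $\eta$ be a $T$-invariant vector in a unitary representation of $V$ without non-zero invariant vectors. Since $M$ is normal, $P_M\eta$ is $V$-invariant, hence zero. The projections $P_{tSt^{-1}}=tP_St^{-1}$ commute, and the product of any nine of them is $P_M$. Diagonalizing them simultaneously, we see that their sum is at most $8$ on $\ker P_M$. Thus
\[
	p\,\|P_S\eta\|^2=\sum_{t\in T}\langle tP_St^{-1}\eta,\eta\rangle\leq 8\|\eta\|^2.
\]
If $\xi$ is $S$-invariant, then $|\langle\xi,\eta\rangle|=|\langle\xi,P_S\eta\rangle|\leq\e\|\xi\|\|\eta\|$. This proves (\ref{V: pairs}).

\medskip
We turn to (\ref{V: girth}). For $h\colon x\mapsto\tau^ux+m$, say that the vertices $hA$ and $hC$ have \emph{level} $u$, that $hB$ has \emph{position} $h(0)=m$, and that $hD$ has \emph{position} $h(\delta_0)=m+\delta_u$. This is well defined because $a$ and $c$ are translations, $b$ fixes $0$, and $d$ fixes $\delta_0$.

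An embedded cycle of length at most $6$ alternates between vertices with a position and vertices with a level. Call the latter $w_1,\dots,w_k$, where $k\leq 3$. When the cycle passes through a vertex $w_j$ of level $u$, the edge label is multiplied on the right by some $a^\lambda$ or $c^\lambda$, with $\lambda\in\F_p$. So the position changes by
\[
	\lambda\alpha_u\quad\text{(type $A$)},\qquad\text{or}\qquad \lambda\gamma_u+\mu\delta_u\quad\text{(type $C$)}.
\]
Here $\mu=0$ if the vertices before and after $w_j$ have the same type, and $\mu=\pm1$ otherwise. The two edges at $w_j$ are distinct, so $\lambda\neq0$ in the first case and $(\lambda,\mu)\neq(0,0)$ in the second.

Since $k\leq 3$, any two of the $w_j$ have a common neighbor. If they have the same type, they therefore have representatives which differ by a non-trivial power of $b$ or $d$, so their levels are different. Hence none of the forms $\alpha_u,\gamma_u,\delta_u$ occurs in two of the $k$ changes of position. These changes add up to zero, which contradicts (ii).
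\end{proof}

\begin{rem}\label{rem: wenger}
The vertices of types $A$ and $B$ span a Wenger graph \cite{Wen}. The bound $\sqrt{8/p}$ corresponds to its second eigenvalue $\sqrt{8p}$, which was computed by Cioab\u a, Lazebnik and Li \cite{CLL}.
\end{rem}

\begin{lem}\label{lem: W}
There is a simple marked group $W$ such that $c$ and $dcd^{-1}$ do not commute and the girth of $L(W)$ is at least $7$.
\end{lem}

\begin{proof}
Let $W$ be the simple group $\PSL_2(\F_{p^9})$, and write $\F_{p^9}=\F_p(t)$. Choose non-zero nilpotent $2\times 2$ matrices $N_a,N_b,N_c,N_d$ over $\F_p$ with pairwise distinct kernels. Mark $W$ by the images of the four matrices $1+tN_x$. We claim that
\begin{equation}\label{eq: free}
	x_1^{s_1}\cdots x_k^{s_k}\neq 1
\end{equation}
whenever $1\leq k\leq 8$, $x_j\in\{a,b,c,d\}$, $x_j\neq x_{j+1}$ and $s_j\in\F_p\setminus\{0\}$. Indeed, expand $\prod_j(1+s_jtN_{x_j})$ in powers of $t$. The coefficient of $t^k$ is $s_1\cdots s_kN_{x_1}\cdots N_{x_k}$, which is non-zero because the image of each $N_x$ equals its kernel. As $1,t,\dots,t^8$ are linearly independent over $\F_p$, the product is not $\pm1$. This proves the claim. In particular, the commutator $cdcd^{-1}c^{-1}dc^{-1}d^{-1}$ is non-trivial.

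Suppose that $L(W)$ has an embedded cycle of length $\ell\leq 6$, with successive edge labels $h_0,h_1,\dots,h_\ell=h_0$. Each $z_j=h_{j-1}^{-1}h_j$ lies in $A$, $B$, $C$ or $D$, according to the type of the vertex between the two edges, and $z_1\cdots z_\ell=1$. Recording types projects the cycle to a closed walk in the path $(A,B,C,D)$. Wherever this walk turns back, the two edges of the cycle have different labels, so $z_j\neq1$. Thus some $z_j$ is non-trivial. Moreover, the walk is monotone between two successive non-trivial factors, so they occur at vertices of different types. Deleting the trivial factors gives a contradiction with (\ref{eq: free}).
\end{proof}

\section{Geometry of the strip}

Let $G_0$ and $G_1$ be copies of $W$, and let $G_i$ be a copy of $V$ for each $i\geq2$. Write $a_i,b_i,c_i,d_i$ for the marking of $G_i$. We define $G$ by (\ref{eq: G}), that is, as the free product of the $G_i$ modulo the relations $c_i=b_{i+1}$ and $d_i=a_{i+2}$ for $i\geq 0$.

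\begin{prop}\label{prop: action}
Every $G_i$ embeds in $G$, and $G$ acts uniformly properly on a hyperbolic graph of bounded valence.
\end{prop}

\begin{proof}
Let $Y$ be the simplicial complex with vertices $0,1,2,\dots$ and triangles $\{i,i+1,i+2\}$. It is a half-infinite strip, hence simply connected. Place $G_i$ at the vertex $i$ and a cyclic group of order $p$ on every edge. Send the generator on $\{i,i+1\}$ to $c_i$ and $b_{i+1}$, and the generator on $\{i,i+2\}$ to $d_i$ and $a_{i+2}$. The group associated with these data is $G$.

For $i\geq2$, the link of $i$ in $Y$ is the path $(i-2,i-1,i+1,i+2)$. The four corresponding edges carry $a_i,b_i,c_i,d_i$, in this order. So the local link at $i$ is $L(V)$. In the same way, the local links at $0$ and $1$ are subgraphs of $L(W)$. By Lemmas~\ref{lem: V} and~\ref{lem: W}, Theorem~\ref{thm: link} applies. It shows that the $G_i$ embed, and provides a $\operatorname{CAT}(-1)$ complex $X$.

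Let $\Gamma$ be the $1$-skeleton of $X$, with edges of length $1$. All triangles of $X$ are isometric, so $\Gamma$ is quasi-isometric to $X$ \cite[Proposition~I.7.31]{BH}, and hence hyperbolic. Put $n=\max\{|V|,|W|\}$. Every vertex of $\Gamma$ has valence at most $4n$ and a stabilizer of order at most $n$. Given $x\in\Gamma$, pick a vertex $v$ within distance $1/2$ of $x$. If $d(x,gx)\leq r$, then $gv$ is a vertex within distance $r+1$ of $v$. The number of such vertices is bounded in terms of $r$ and $n$, and each of them equals $gv$ for at most $n$ elements $g$. So the action is uniformly proper.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop: action}, the group $G$ is non-trivial and has the required action. By Lemma~\ref{lem: V}~(\ref{V: pairs}),
\[
	G_i=\langle a_i,b_i\rangle=\langle d_{i-2},c_{i-1}\rangle\leq\langle G_{i-2},G_{i-1}\rangle\qquad(i\geq2).
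\]
Hence $G=\langle G_0,G_1\rangle$ is finitely generated, and $K=\langle G_2,G_3\rangle$ contains $G_i$ for every $i\geq2$.

Consider the three elements
\[
	c_2=b_3,\qquad d_2=a_4,\qquad c_3=b_4
\]
carried by the sides of the triangle $\{2,3,4\}$. Taken two at a time, they form the pairs $(c_2,d_2)$, $(c_3,b_3)$ and $(a_4,b_4)$. By Lemma~\ref{lem: V}~(\ref{V: pairs}), the three corresponding cyclic subgroups generate $K$ and are pairwise $\e$-orthogonal.

Now let $\bar G$ be an amenable quotient of $G$, and denote images in $\bar G$ by bars. The subgroup $\bar K$ is amenable, so it is finite by Lemma~\ref{lem: T}. For $i\geq1$ put
\[
	s_i=(\bar a_{i+1},\bar c_i,\bar d_i)=(\bar a_{i+1},\bar b_{i+1},\bar a_{i+2})\in\bar K^3.
\]
Since $c$ and $d$ generate $V$, there are words $w,w'$ such that $a=w(c,d)$ and $b=w'(c,d)$ in $V$. The map
\[
	\Phi\colon\bar K^3\to\bar K^3,\qquad (x,y,z)\mapsto\bigl(w(y,z),\,w'(y,z),\,x\bigr)
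\]
sends $s_{i+1}$ to $s_i$ for every $i\geq1$. As $\bar K$ is finite, $s_m=s_n$ for some $1\leq m<n$. Applying $\Phi^{m-1}$, we get $s_1=s_k$ with $k=n-m+1\geq2$. In particular, $\bar c_1=\bar c_k$ and $\bar d_1=\bar d_k$.

The group $G_k$ is a copy of $V$, so $\bar c_1$ commutes with $\bar d_1\bar c_1\bar d_1^{-1}$. By Lemma~\ref{lem: W}, the simple group $G_1$ does not embed in $\bar G$, and so its image is trivial. Then $\bar c_0=\bar b_1=1$, so the image of the simple group $G_0$ is trivial too. Since $G_0$ and $G_1$ generate $G$, we conclude that $\bar G=\{1\}$.
\end{proof}

\begin{rem}
The group constructed in \cite{CO} also has property (T), although this is not part of the statement of their theorem. The same can be arranged here. In Lemma~\ref{lem: W}, take
$N_c=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$N_d=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.
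A diagonal matrix conjugates $1+tN_c$ and $1+tN_d$ to $1+N_c$ and $1+t^2N_d$. By Dickson's theorem \cite[Theorem~2.8.4]{Gor}, these two matrices generate $\operatorname{SL}_2$ over the field $\F_p(t^2)=\F_{p^9}$. Thus $W=\langle c,d\rangle$. It follows that $G_1=\langle b_2,a_3\rangle$ and $G_0=\langle b_1,a_2\rangle$ lie in $K$. So $G=K$ has property (T) and is generated by three elements of order $37$.
\end{rem}

\end{document}
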